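\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Entropies of SFTs with a finitary maximal measure]{The entropies of multidimensional shifts of finite type with a finitary measure of maximal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $d\geq2$ every positive right recursively enumerable number is the entropy of a $\Z^d$ shift of finite type whose measure of maximal entropy is unique and is a finitary factor of an i.i.d.\ process. In particular this measure is Bernoulli. The coding radius can be given finite moments of all orders below $d-1$. The exponent is sharp: if the moment of order $d-1$ is finite, then the entropy is computable, with an explicit time bound.
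\end{abstract}

\maketitle

\section{Introduction}

A shift of finite type (SFT) consists of the colorings of $\Z^d$ which avoid finitely many local patterns. Its entropy is the exponential growth rate of the number of patterns on large cubes, and its measures of maximal entropy describe what a typical coloring looks like (definitions are in section \ref{sec:prelim}). In the language of statistical mechanics these are the free energy and the equilibrium states of a model with hard constraints.

In dimension one both objects are well understood. A mixing SFT has a single measure of maximal entropy \cite{Parry}. This measure is finitarily isomorphic to an i.i.d.\ process \cite{KS}, and the positive entropies which occur are the logarithms of the Perron numbers \cite{Lind}.

In higher dimensions algebra gives way to recursion theory. A real number is \emph{right recursively enumerable} if some computable sequence of rationals converges to it from above, and \emph{computable} if an algorithm approximates it to any requested accuracy. The first class is strictly larger. Hochman and Meyerovitch \cite{HM} proved that for $d\geq 2$ the entropies of $\Z^d$ SFTs are exactly the non-negative right recursively enumerable numbers. Their systems compute on a rigid hierarchy of grids. Every invariant measure on them has an odometer factor, so none is even weakly mixing.

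One may suspect that non-computable entropy is a symptom of such long range order, and several results point this way. The entropy is computable for strongly irreducible SFTs \cite{HM}, for planar block gluing SFTs \cite{PS}, and under strong spatial mixing \cite{MP}. In the other direction, Gangloff and Sablik \cite{GS} obtained all right recursively enumerable numbers from planar SFTs which are block gluing with a linear gap. For the larger class of subshifts with decidable language, a threshold in terms of the gap was found in \cite{GH}.

In this paper we locate the threshold for SFTs, with mixing measured by how locally the measure of maximal entropy can be sampled. A measure is a \emph{finitary factor of an i.i.d.\ process} if it can be produced equivariantly from independent variables at the sites, each symbol being determined by the variables within an almost surely finite distance $R$, the \emph{coding radius}. This is a strong way of saying that there is no long range order. It implies the Bernoulli property \cite{OW}, and hence mixing of all orders and the absence of nontrivial zero entropy factors. For the plus state of the Ising model it holds exactly when the Gibbs measure is unique \cite{BS}; see also \cite{Sp}. Nevertheless, it places no restriction on the entropy.

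\begin{thm}\label{thm:main}
Let $d\geq2$ and let $h>0$ be right recursively enumerable. There is a $\Z^d$ SFT $X$ of entropy $h$ which has a unique measure of maximal entropy, and this measure is a finitary factor of an i.i.d.\ process with
\[
\PP(R>r)\leq r^{-(d-1)+o(1)}\qquad (r\to\infty).
\]
Moreover, no point of $X$ has a nonzero period.
\end{thm}

Combined with \cite{HM} and the isomorphism theorem \cite{OW}, this gives the multidimensional counterpart of the one-dimensional picture above.

\begin{cor}
For $d\geq2$, a Bernoulli $\Z^d$-shift of finite positive entropy $h$ is isomorphic to the unique measure of maximal entropy of an SFT if and only if $h$ is right recursively enumerable.
\end{cor}

The exponent in theorem \ref{thm:main} cannot be improved. Let $P_n(X)$ be the number of points of $X$ fixed by $n\Z^d$.

\begin{thm}\label{thm:computable}
Let $d\geq2$ and let $X$ be a $\Z^d$ SFT. Suppose that some measure of maximal entropy of $X$ is a finitary factor of an i.i.d.\ process with
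\[
\liminf_{r\to\infty}\, r^{d-1}\,\PP(R>r)=0.
\]
Then $h(X)$ is computable and equals $\lim n^{-d}\log P_n(X)$. If $\EE R^{d-1}<\infty$, then $h(X)$ can be computed to within $1/n$ in time $2^{O(n^{d+1})}$.
\end{thm}

Thus the class of entropies compatible with $\EE R^p<\infty$ changes abruptly at $p=d-1$. Below this value it contains every positive right recursively enumerable number. From this value on it obeys a fixed time bound, and so does not even contain all positive computable numbers.

The exponent $d-1$ was identified by Greb\'ik and Rozho\v{n} \cite{GR}, who studied which SFTs support \emph{some} finitary factor. They proved that a tail $o(r^{1-d})$ can be sped up enormously at the price of changing the measure, which in particular yields periodic points, and they gave examples with tail $r^{1-d+o(1)}$. What theorem \ref{thm:computable} adds is the count of these points, and hence the statements about entropy. The main work is in theorem \ref{thm:main}, where we have no freedom to choose the measure: it is selected by entropy maximization.

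Our construction draws on three sources. From \cite{HM} we take the idea of letting a Turing machine bound the density of freely chosen bits. Self-simulation is due to G\'acs \cite{Gacs}, and to Durand, Romashchenko and Shen \cite{DRS} in the setting of tilings. Random hierarchies of nets are a standard tool in finitary constructions \cite{HSW,GR,BBLW}. We run the self-simulation on such a hierarchy in place of a grid, in a way which creates no entropy and no additional invariant measures.

We do not settle the problem, posed in \cite{HM}, of characterizing the entropies of strongly irreducible SFTs. Our results concern its measure-theoretic analogue.

Section \ref{sec:prelim} collects background, and section \ref{sec:computable} proves theorem \ref{thm:computable}. Section \ref{sec:outline} outlines the proof of theorem \ref{thm:main}. Its main tool is developed in section \ref{sec:scaffolds} and applied in sections \ref{sec:base}--\ref{sec:entropy}. Section \ref{sec:remarks} lists open problems.

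\section{Preliminaries}\label{sec:prelim}

Throughout, $d\geq 2$, distances are in the supremum norm, $Q_r=\{-r,\dots,r\}^d$, and logarithms are to base $2$. Elements of $\Z^d$ are called sites. When we choose a nearest point, ties are broken lexicographically.

\subsection{SFTs and entropy}
An SFT $X\subseteq\Sigma^{\Z^d}$ is given by a finite alphabet $\Sigma$ and finitely many forbidden finite patterns. A pattern is \emph{locally admissible} if it contains no translate of a forbidden one. After a higher block recoding every SFT is \emph{one-step}, meaning that the forbidden patterns have shape $\{0,1\}^d$. If $N_n$ counts the patterns on a cube of side $n$ which occur in $X$, the entropy is $h(X)=\lim n^{-d}\log N_n$. It is right recursively enumerable \cite{HM}.

\subsection{Finitary codings}
Let $\xi=(\xi(u))_{u\in\Z^d}$ be independent and uniform in $[0,1]$. Any i.i.d.\ process is a sitewise image of this one. A \emph{coding} of a measure $\mu$ is an equivariant measurable map $\xi\mapsto x\in\Sigma^{\Z^d}$ such that $x$ has law $\mu$. Its coding radius $R$ is the least $r$ for which the conditional law of $x(0)$ given $\xi|_{Q_r}$ is a point mass, and the coding is \emph{finitary} if $R<\infty$ almost surely. So there are measurable maps
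\[
f_r:[0,1]^{Q_r}\to\Sigma\cup\{?\}
\]
with $\PP(f_r=\,?)=\PP(R>r)$, such that almost surely $x(0)=f_r(\xi|_{Q_r})$ whenever the latter is in $\Sigma$.

\subsection{Invariant measures and entropy}
Measures are shift-invariant probability measures. We use the following standard facts.
\begin{enumerate}
\item The variational principle, $h(X)=\max_\nu h(\nu)$. The entropy of a measure is the average of the entropies of its ergodic components.
\item If a system is generated by an invariant $\sigma$-algebra $\cG$ together with a process $y$ such that $H(y(0)\mid\cG)<\infty$, then its entropy is that of the factor $\cG$ plus $\inf_F|F|^{-1}H(y|_F\mid\cG)$, the infimum being over cubes \cite{WZ}.
\item Mass transport: if sites send non-negative masses to one another by an equivariant rule, the expected mass leaving the origin equals the expected mass arriving there.
\end{enumerate}

\section{Computability of entropies}\label{sec:computable}

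In this section we prove theorem \ref{thm:computable}. The point is that the coding radius has to be controlled only on the walls of a periodic array of cubes, a set of dimension $d-1$.

A higher block recoding changes the tail of $R$ by at most a constant factor and a constant shift, so we may assume that $X$ is one-step. Write $p(r)=\PP(R>r)$, with $p(r)=1$ for $r<0$. Let $C_n=\{0,\dots,n\}^d$, and let $\partial C_n$ consist of its sites with a coordinate equal to $0$ or $n$. A \emph{frame} is a pattern on $\partial C_n$ whose symbols depend only on the site modulo $n$. Let $Z_n$ be the largest number of locally admissible patterns on $C_n$ which extend one frame.

Given a frame, the cubes $C_n+nv$, $v\in\Z^d$, can be filled independently by its extensions, and the result is in $X$. Hence
\begin{equation}\label{eq:Zn}
Z_n\leq 2^{h(X)n^d}\qquad\text{and}\qquad Z_n\leq P_n(X)\leq N_n .
\end{equation}
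Fix $r$ such that $e\,d\,(4r+1)^{d-1}p(r)\leq1$.

\begin{lem}\label{lem:frame}
For $n>4r+1$ there is a frame $a$ such that, with positive probability, $f_r$ applied to $\xi|_{u+Q_r}$ gives $a(u)$ for every $u\in\partial C_n$.
\end{lem}

\begin{proof}
First put independent variables on the torus $(\Z/n\Z)^d$. For each $u$ in the torus with a zero coordinate, consider the event that $f_r$ gives $?$ on $u+Q_r$. It has probability $p(r)$ and shares variables with fewer than $d(4r+1)^{d-1}$ of the other events. By the Lov\'asz local lemma \cite[Corollary 5.1.2]{AS}, with positive probability none of them occurs. So there is a frame $a$ such that the event $E$ that $f_r$ outputs $a$ at all these sites has positive probability.

Replace one variable by $2^d$ independent copies, and require that $E$ hold whichever copy is used. By Jensen's inequality this has probability at least $\PP(E)^{2^d}$. Doing this for each variable in turn, we find that with positive probability $E$ holds for every selection of one copy per variable.

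Let $U\subseteq\Z^d$ be the $r$-neighborhood of $\partial C_n$. Each site of the torus has at most $2^d$ preimages in $U$. Assign distinct copies to distinct preimages. This puts independent uniform variables on $U$. Each window $u+Q_r$ projects injectively to the torus, so its variables are part of a selection, and the lemma follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:computable}]
Keep $n$, $a$ and $U$ as in the lemma. Obtain $\xi'$ from $\xi$ by resampling the variables in $U$, conditioned on the event of the lemma. Let $x,x'$ be the images of $\xi,\xi'$ under the coding. The law of $\xi'$ is absolutely continuous with respect to that of $\xi$, so almost surely $x'\in X$ and $x'$ extends $a$. Therefore $H(x'|_{C_n})\leq\log Z_n$.

If $u\in C_n$ has distance $t$ from $\partial C_n$, then $\xi$ and $\xi'$ agree within distance $t-r-1$ of $u$, so $\PP(x(u)\neq x'(u))\leq p(t-r-1)$. By Fano's inequality,
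\[
H(x(u)\mid x'(u))\leq\phi\big(p(t-r-1)\big),\qquad \phi(p)=H_2(\min\{p,\tfrac12\})+p\log|\Sigma|,
\]
where $H_2$ is the binary entropy function. Since the law of $x$ has entropy $h(X)$,
\begin{equation}\label{eq:fano}
h(X)n^d\leq H(x|_{C_n})\leq \log Z_n+2d(n+1)^{d-1}\sum_{t=0}^{n}\phi\big(p(t-r-1)\big).
\end{equation}
The last term is $o(n^d)$. Together with \eqref{eq:Zn}, this shows that $n^{-d}\log P_n(X)\to h(X)$ and that the computable sequence $n^{-d}\log Z_n$ converges to $h(X)$ from below. As $h(X)$ is also right recursively enumerable, it is computable.

If $\EE R^{d-1}<\infty$, then $p(t)=o(t^{1-d})$, so the sum in \eqref{eq:fano} is $O(\log^2n)$. To obtain accuracy $1/n$ it is then enough to compute $Z_m$ for some $m=O(n^{1+1/d})$. Exhaustive search does this in time $2^{O(m^d)}$.
\end{proof}

\section{Outline of the main construction}\label{sec:outline}

Fix a right recursively enumerable number $h>0$. We first build a system with infinitely many layers. The $i$-th layer lives on a set of spacing about $16^i$ and obeys rules of that range. There are three steps.

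\begin{description}
\item[Step 1: Constructing the base (section \ref{sec:base})] We start with an SFT $W$ of small entropy $h_0$, and use its symbols as a source of randomness to select sparser and sparser nets. The nets add no entropy to any measure. For the maximal measure of $W$ they are finitary functions of the symbols.
\item[Step 2: Adding and pruning free bits (section \ref{sec:pruning})] The nets carry the digits of a number $\alpha$. Each net point counts the sites it is responsible for and receives a corresponding number of free bits, so that the density of free bits is $\alpha$ whatever the geometry of the nets. The rules exclude $\alpha>h-h_0$.
\item[Step 3: Calculating entropy and coding radius (section \ref{sec:entropy})] Since the density of free bits does not depend on the geometry, entropy is maximized separately on $W$ and on the free bits. This identifies the measure of maximal entropy.
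\end{description}

To turn the layered system into an SFT we cannot use a substitution or a self-similar tiling, since either would bring in a zero entropy factor. The next section shows that the nets themselves can carry the necessary computations.

\section{Scaffolds and self-simulation}\label{sec:scaffolds}

\subsection{Scaffolds}
Write $\rho_i=16^i$ and fix an integer $A$. A \emph{layer of level $i$} is a set $M_i\subseteq\Z^d$, with a binary word of length at most $A(i+1)$ at each of its points, such that
\begin{enumerate}
\item[(S1)] every site is within $A\rho_i$ of $M_i$;
\item[(S2)] each point of $M_i$ has at most $A$ points of $M_i$ within distance $\rho_i$.
\end{enumerate}
A \emph{scaffold} is a sequence of layers of levels $0,1,2,\dots$ with $M_0=\Z^d$. The \emph{view} from $p\in M_i$ lists the points of $M_i$ and of $M_{i+1}$ within $A\rho_{i+1}$ of $p$, with their words and their positions relative to $p$. A \emph{rule} is an algorithm which, given $i$ and a view, accepts or rejects in time polynomial in $i$. The scaffolds all of whose views are accepted form a compact $\Z^d$-space $\cS$, which we call a \emph{scaffold system}.

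\begin{thm}\label{thm:sim}
Let $\cS$ be a scaffold system. There are an SFT $X$, a continuous equivariant map $\pi:X\to\cS$, constants $c,C$, and sets $E_k\subseteq\cS$, $k\geq1$, with the following properties. Put $i_k=(c+k)^2$ and $\ell_k=\rho_{i_k}$, and let $\nu$ be any invariant measure on $\cS$.
\begin{enumerate}
\item $\nu$-almost every scaffold has exactly one preimage in $X$.
\item $\nu(E_k)\leq\ell_k^{\,1-d+o(1)}$ as $k\to\infty$.
\item The layers of $s$ of level at most $i_k$, restricted to $Q_{C\ell_k}$, determine whether $s\in E_k$. If $s\notin E_k$, they also determine $x(0)$ for every $x\in\pi^{-1}(s)$.
\end{enumerate}
\end{thm}

By (1), $\pi$ induces a bijection between the invariant measures of $X$ and those of $\cS$, and it is a measure-theoretic isomorphism for each of them.

The proof occupies the rest of this section. We describe a Turing machine $\cM$ and then choose $c$ large. Constants in $O(\cdot)$ may depend on $d$, $A$ and $\cM$ but not on $c$, except in the final estimate, where $c$ is fixed.

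\subsection{Nodes}
Put $i_0=0$, $\ell_0=1$ and $B=100A$. For $j\geq0$ write
\[
J=c+j,\qquad L_j=\ell_{j+1}/\ell_j\geq16^{2J+1},\qquad b_j=J^5 .
\]
The points of $M_{i_j}$ are the \emph{nodes of rank $j$}. Two distinct nodes of rank $j$ are \emph{neighbors} if they are within $3A\ell_j$ of each other. By (S2), a node has $O(1)$ neighbors.

\begin{lem}\label{lem:connected}
For any site $z$ and any $t\geq A\ell_j$, the nodes of rank $j$ within $t$ of $z$ form a nonempty connected graph.
\end{lem}

\begin{proof}
There are nodes within $A\ell_j$ of $z$, and any two of them are neighbors. Let $p$ be a node farther from $z$. Move from $p$ a distance $2A\ell_j$ toward $z$, stopping at $z$ if it is reached, and take a node within $A\ell_j$ of the resulting site. This is a neighbor of $p$ which is strictly closer to $z$.
\end{proof}

Each node $p$ of rank $j$ will have a \emph{label} $\lambda(p)\in\{0,1\}^{b_j}$. Its \emph{input} $I(p)$ is $\lambda(p)$ followed by the labels of its neighbors, in the lexicographic order of their positions. We want $\cM$ to accept every input. The labels of rank $0$ will be the symbols of $X$. The labels of rank $j+1$, and the computations on them, will be spread over many labels of rank $j$.

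\subsection{Variables and constraints}
Fix $j$, and put $b=b_{j+1}$, $T=2^J$ and $\mathbf 1=(1,\dots,1)$. Let $\Gamma$ be the finite set of possible contents of a tape cell of $\cM$, including the state of the head if it is there. To each node $v$ of rank $j+1$ we attach \emph{variables} of two kinds. Each variable has a location in $\Z^d$.

\emph{Cells.} For $0\leq t,\tau<T$ there is a $\Gamma$-valued variable at $v+\ell_j(t\mathbf1+\tau e_1)$, representing tape cell $t$ at time $\tau$. These locations are distinct because $d\geq2$. The constraints are as follows.
\begin{itemize}
\item At time $0$ the machine is in its initial configuration, on a binary word with one block of length $b$ for $v$ and one for each neighbor of $v$.
\item The first block begins with a self-delimiting encoding of $(c,j+1)$ and of the list of the points of $M_{i_{j+1}}$ within $B\ell_{j+1}$ of $v$, with their relative positions and words.
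\item Each cell at time $\tau+1$ follows from the adjacent cells at time $\tau$ by the transition table of $\cM$. A halted configuration is repeated.
\item No cell at time $T-1$ holds the head in a non-accepting state.
\end{itemize}
The first two items are conditions on individual cells.

\emph{Wires.} Let $v'$ be a neighbor of $v$, and suppose that $v$ is the $k$-th neighbor of $v'$. Let $w_0,\dots,w_n$ be the path in $v+\ell_j\Z^d$, with steps of length $\ell_j$, from
\[
w_0=v\qquad\text{to}\qquad w_n=v+\ell_j\lfloor (v'-v)/\ell_j\rfloor+\ell_jkb\mathbf1
\]
which corrects the coordinates one after another. For $0\leq t<b$ and $0\leq a\leq n$ there is a binary variable at $w_a+\ell_jt\mathbf1$. For each $t$ we require that consecutive variables be equal, that the first equal bit $t$ of the initial word of $v$, and that the last equal bit $kb+t$ of the initial word of $v'$.

For large $c$ the following facts are immediate. The variables of $v$ lie within $4A\ell_{j+1}$ of $v$, and their number is $T^2+O(bL_j)=O(J^5L_j)$. Each constraint involves variables at mutual distance at most $2\ell_j$. Finally, the translates of an axis-parallel segment by different multiples of $\mathbf1$ are disjoint, so each point of $v+\ell_j\Z^d$ carries $O(1)$ variables of $v$. Hence only $O(1)$ variables of nodes of rank $j+1$ lie within $B\ell_j$ of any given site.

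\subsection{Labels and the machine}
The label of a node $p$ of rank $j$ has three parts.
\begin{itemize}
\item The \emph{header} $(c,j)$, in unary.
\item The \emph{chart}. For each $i_j\leq i\leq i_{j+1}$, in increasing order, this lists the points of $M_i$ near $p$, with their relative positions and words. The radius of the list is $B\rho_i$ for $i=i_j$ and $2B\rho_i$ for $i>i_j$. A list has at most $A(4B+1)^d$ entries, which suffices by (S2).
\item A value for each variable of a node of rank $j+1$ located within $B\ell_j$ of $p$. We say that $p$ \emph{stores} these variables.
\end{itemize}
The variables stored by $p$ belong to nodes within $5A\ell_{j+1}$ of $p$. So the chart of $p$ determines which variables these are and all the constraints among them.

The chart has $O(J^2)$ lists, each of $O(J^2)$ bits, and there are $O(1)$ stored values. For large $c$ all this fits in $b_j$ bits. We fix a canonical encoding and padding, so that a well-formed label is determined by its contents.

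The machine $\cM$, given a candidate for $I(p)$, checks the following.
\begin{enumerate}
\item[(a)] The labels are well formed and have the same header, and there is one for each neighbor in the chart of $p$.
\item[(b)] The label of $p$ agrees with that of each neighbor about every site, in every list, and every variable which is in range of both.
\item[(c)] For $i_j\leq i<i_{j+1}$, the rule accepts the view from each listed point of $M_i$ within $A\rho_i$ of $p$. For $i_j<i\leq i_{j+1}$, conditions (S1) and (S2) hold at the sites and listed points within $A\rho_i$ of $p$.
\item[(d)] Every constraint whose variables are all stored by $p$ is satisfied.
\end{enumerate}
These checks take time polynomial in the length of the input. Indeed, the integers involved have $O(J^2)$ bits, the stored variables are found by testing $O(1)$ lattice points, and (S1) asks whether $O(1)$ cubes cover a given cube.

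The checks refer to the transition table of $\cM$ itself. As in \cite{DRS}, this is legitimate by the recursion theorem: $\cM$ first writes down its own description and then runs a fixed polynomial time algorithm with that description as a parameter. The machine does not depend on $c$, which it reads from the header. Now choose $c$ so large that all the estimates above hold and that, for every $j$, the machine halts in fewer than $T-1$ steps on the inputs of rank $j+1$, which have length $O(J^5)$.

Let $X$ be the set of assignments of a label with header $(c,0)$ to each site, such that $\cM$ accepts every input, and such that the level $0$ list of each site contains all sites within distance $B$, with the words which those sites list for themselves. This is an SFT.

\subsection{Decoding}
\begin{lem}\label{lem:decode}
Each $x\in X$ determines a scaffold $\pi(x)\in\cS$ and labels for all its nodes, by continuous equivariant maps. Every chart describes $\pi(x)$ correctly. The cells of each node $v$ of positive rank hold the computation of $\cM$ on $I(v)$, and its wires hold $\lambda(v)$.
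\end{lem}

\begin{proof}
Suppose that we have defined the layers up to level $i_j$ and the labels of rank $j$. Suppose also that these labels have the right header and correct lists of level $i_j$, and that $\cM$ accepts all inputs of rank $j$. For $j=0$ this is the definition of $X$.

Let $i_j<i\leq i_{j+1}$ and let $z$ be a site. By (b) and lemma \ref{lem:connected}, all nodes within $2B\rho_i$ of $z$ agree on whether $z$ belongs to $M_i$, and on its word. This defines $M_i$, and all charts of rank $j$ are correct. Every site is within $A\ell_j$ of a node. So by (c) the new layers satisfy (S1) and (S2), and the rule holds at all levels $i_j\leq i<i_{j+1}$.

By the same connectivity argument, all nodes storing a variable give it the same value. Each constraint lies within the range of some node, so by (d) it holds. For a node $v$ of rank $j+1$, define $\lambda(v)$ to be the first block of its initial word. It has the right header and the correct list of level $i_{j+1}$. The wires force the initial word to be $I(v)$, and the cells force $\cM$ to accept it. This completes the induction. Each step is given by a rule of bounded range.
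\end{proof}

\subsection{Lifting}
Fix $s\in\cS$. Say that a node $p$ of rank $j$ \emph{depends on} a node $v$ of rank $j+1$ if $p$ stores at least one variable and $v$ is within $8A\ell_{j+1}$ of $p$. This relation is determined by $s$. If $p$ stores a variable of $v$, then $p$ depends on $v$ and on all neighbors of $v$. So lemma \ref{lem:decode} gives a recursion, valid for every preimage of $s$:
\begin{equation}\label{eq:rec}
\begin{minipage}{0.82\textwidth}
$\lambda(p)$ is determined by the true chart of $p$ and the labels of the nodes on which $p$ depends.
\end{minipage}
\end{equation}
Let $E_k$ be the set of scaffolds in which a chain of dependence leads from the origin, regarded as a node of rank $0$, to a node of rank $k$.

\begin{proof}[Proof of theorem \ref{thm:sim}]
A node of rank $j$ reached from the origin lies within $9A\ell_j$ of it. For $j<k$, its chart involves only levels at most $i_k$ in $Q_{3B\ell_k}$. These charts determine whether $s\in E_k$, and if $s\notin E_k$ they determine $x(0)$ by \eqref{eq:rec}. This proves (3).

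The nodes depending on a given node of rank $j+1$ store variables of $O(1)$ nodes, and each variable is stored $O(1)$ times. So there are $O(J^5L_j)$ of them. A node of rank $k$ is therefore reached from at most
\[
\prod_{j<k}O\big((c+j)^5L_j\big)=\ell_k\,2^{O(k\log (k+1))}=\ell_k^{\,1+o(1)}
\]
sites, where we used $\log\ell_k\geq4k^2$. By (S2), the nodes of rank $k$ have density at most $A\ell_k^{-d}$. Mass transport gives (2).

Since $d\geq2$, it follows that for almost every $s$ the chains starting at any given site have bounded length. Every node of positive rank has a node depending on it, so the same holds for the chains starting at any given node. Call the maximal length the \emph{depth} of the node. By induction on depth, \eqref{eq:rec} shows that such an $s$ has at most one preimage.

To see that it has one, use the recursion as a definition. Give $p$ its true chart, and fill each stored cell or wire of a node $v$ from the computation of $\cM$ on $I(v)$ or from $\lambda(v)$, respectively. Checks (a)--(c) hold by construction, as do all constraints except possibly those demanding acceptance. These concern nodes of smaller depth than $p$. By a second induction on depth, $\cM$ accepts every input. So the labels of rank $0$ form a point of $X$, and decoding it returns the labels we defined, and hence $s$. This proves (1).
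\end{proof}

\section{Step 1: Constructing the base}\label{sec:base}

\subsection{A source of randomness with small entropy}
For an integer $m\geq2$ put $\Delta=(513m)^d$ and $K=4\Delta$. Let $Y$ be the one-dimensional SFT over $\{0\}\cup\{1,\dots,K\}^2$ in which the nonzero symbols, called \emph{markers}, occur with gaps $m$ or $m+1$. It is mixing, and its entropy $h_0$ is computable and at most $\log(2K^2)/m$. Fix $m$ so large that $h_0<h$.

Let $W$ be the $\Z^d$ SFT in which each line parallel to $e_1$ belongs to $Y$. Let $\mu_W$ be the measure under which the lines are independent and follow the measure of maximal entropy of $Y$.

\begin{lem}\label{lem:W}
$W$ has entropy $h_0$, and $\mu_W$ is its only measure of maximal entropy. It has a finitary coding whose radius has an exponential tail. Given the positions of the markers, their symbols are independent and uniform.
\end{lem}

\begin{proof}
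Take an invariant measure on $W$ and a box of $n$ lines. The entropy of the measure is at most $1/n$ times the entropy of these lines under the shift by $e_1$, and hence at most $h_0$. If equality holds, the lines follow the unique maximal measure of the mixing SFT $Y^n$, which is the product measure. Conversely $\mu_W$ has entropy $h_0$.

The maximal measure of $Y$ is, after recoding, a mixing finite Markov chain. Coupling from the past \cite{PW} codes it with an exponential tail. The last assertion holds because otherwise resampling the marker symbols would increase the entropy.
\end{proof}

\subsection{The nets}
Put $r_i=m\rho_i$. Layer $0$ is a point $w\in W$, and $M_1$ is its set of markers. For $i\geq1$, each point of $M_i$ carries two numbers in $\{1,\dots,K\}$, its \emph{priority} and its \emph{spare}. At level $1$ they form the marker symbol. Order $M_i$ by priority, breaking ties by the lexicographic order of $\Z^d$, and denote this order by $\prec$. For $i\geq1$ we require:
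\begin{enumerate}
\item[(N1)] $M_{i+1}\subseteq M_i$, and $p\in M_i$ belongs to $M_{i+1}$ if and only if there is no $q\in M_{i+1}$ within $r_{i+1}$ of $p$ with $q\prec p$.
\item[(N2)] The priority of $q\in M_{i+1}$ is the level $i$ spare of $q$. Its spare is the level $i$ spare of the nearest other point $q'$ of $M_i$.
\end{enumerate}
By (N1), distinct points of $M_{i+1}$ are more than $r_{i+1}$ apart, and each point of $M_i$ is within $r_{i+1}$ of $M_{i+1}$. By induction every site is within $2r_i$ of $M_i$. Hence $q'$ is within $5r_i$ of $q$, and the pairs $\{q,q'\}$ in (N2) are disjoint. Also, for $i\geq 1$, at most $\Delta$ points of $M_i$ lie within $r_{i+1}$ of a given site. For $i=1$ this follows by counting sites, and for $i\geq2$ from the separation of $M_i$.

A point $w$ may admit many sequences of nets, but they never add entropy.

\begin{lem}\label{lem:zero}
An invariant measure on the pairs consisting of $w\in W$ and a sequence of nets satisfying (N1) and (N2) has the same entropy as its projection to $W$.
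\end{lem}

\begin{proof}
Fix $I$ and a cube $F$. Suppose that we know $w|_F$, and the layers up to level $I$ at the sites outside $F$ within $r_I$ of it. If layer $i$, $1\leq i<I$, is known on $F$, then (N1) determines $M_{i+1}\cap F$, by induction along the order $\prec$ on the finite set $M_i\cap F$. Then (N2) determines the priorities and spares there. So all layers up to $I$ are determined on $F$. The boundary data have entropy $o(|F|)$. Thus these layers add no entropy, and we let $I\to\infty$.
\end{proof}

A \emph{descending path} of length $n$ at level $i$ is a sequence $p_0\succ p_1\succ\dots\succ p_n$ in $M_i$ whose consecutive points are within $r_{i+1}$ of each other. If there is no descending path of length $n$ from $p$, then (N1) decides whether $p\in M_{i+1}$ by a recursion of depth less than $n$.

\begin{lem}\label{lem:paths}
For $\mu_W$-almost every $w$ there is exactly one sequence of nets. The probability that a descending path of length $n$ at level $i$ starts at a given site is $O(2^{-n})$, uniformly in $i$.
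\end{lem}

\begin{proof}
We show by induction that $M_1,\dots,M_i$ are almost surely uniquely determined and that, given these sets, the priorities and spares of level $i$ are independent and uniform. For $i=1$ this is lemma \ref{lem:W}.

Assume it for $i$. From a given point there are at most $\Delta^n$ paths of $n+1$ distinct points with steps of length at most $r_{i+1}$. The priorities along such a path are non-increasing with probability at most $(n+2)^KK^{-n-1}$. So the probability in the statement is at most $(n+2)^K4^{-n}=O(2^{-n})$.

Consequently (N1) almost surely has exactly one solution, which is a function of $M_i$ and its priorities. Given $M_1,\dots,M_{i+1}$, the spares of level $i$ are therefore still independent and uniform. Rule (N2) uses each of them at most once, which completes the induction.
\end{proof}

\section{Step 2: Adding and pruning free bits}\label{sec:pruning}

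\subsection{Weights, claims and bits}
For $i\geq0$, the \emph{parent} of $p\in M_i$ is the nearest point of $M_{i+1}$, and $p$ is a \emph{child} of that point. Define \emph{weights} by $V_0\equiv1$ and
\[
V_{i+1}(q)=\sum_{p\text{ a child of }q}V_i(p).
\]
The sites counted by $V_i(q)$ lie within $3r_i$ of $q$, so $V_i(q)\leq(7r_i)^d$.

The number $\beta=h-h_0$ is positive and right recursively enumerable. Choose a computable sequence of rationals $g(t)\geq\beta$ converging to $\beta$. If $\beta$ is rational, take $g\equiv\beta$.

Each point of $M_i$ records its weight, a non-negative multiple $\alpha_i$ of $\rho_i^{-d}$ called its \emph{claim}, and a string of \emph{free bits}. We require:
\begin{enumerate}
\item[(P1)] All points of $M_i$ have the same claim, and $\alpha_i\leq\alpha_{i+1}<\alpha_i+\rho_i^{-d}$.
\item[(P2)] $\alpha_i<g(t)$ for each $t\leq i$ such that the computation of $g(t)$ halts within $i$ steps.
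\item[(P3)] Each site has $n_0=\alpha_0$ free bits at level $0$, and each $q\in M_{i+1}$ has
\[
n_{i+1}(q)=\lfloor\alpha_{i+1}V_{i+1}(q)\rfloor-\sum_{p\text{ a child of }q}\lfloor\alpha_iV_i(p)\rfloor
\]
free bits at level $i+1$. Their values are unrestricted.
\end{enumerate}
By (P1), $n_{i+1}(q)$ is non-negative, and is at most $\rho_i^{-d}V_{i+1}(q)$ plus the number of children of $q$. So it is bounded independently of $i$.

Let $\cS$ be the space of all sequences of layers satisfying the requirements of this section and the preceding one. For large $A$ it is a scaffold system. Indeed, (S1) and (S2) hold, and the data at a point of level $i$ take $O(i+1)$ bits. Each requirement relating levels $i$ and $i+1$ can be checked within distance $4r_{i+1}$ of the points of $M_i$, in time polynomial in $i$. For (P1) it is enough to compare points within $5r_i$ of each other, since every site is within $2r_i$ of $M_i$.

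\subsection{The density of free bits}
Write $\alpha=\lim\alpha_i$. This is a shift-invariant function on $\cS$.

\begin{lem}\label{lem:claims}
A sequence satisfying (P1) satisfies (P2) if and only if $\alpha_i<\beta$ for all $i$. Thus $\alpha\leq\beta$, and exactly one such sequence has $\alpha=\beta$.
\end{lem}

\begin{proof}
The claims are non-decreasing, so (P2) says that $\alpha_i<g(t)$ for all $i$ and $t$. This is equivalent to $\alpha_i<\beta$: by the choice of $g$ if $\beta$ is rational, and because $\alpha_i$ is rational otherwise. By (P1) we have $\alpha\leq\alpha_i+\rho_i^{-d}$. So $\alpha=\beta$ forces $\alpha_i$ to be the largest multiple of $\rho_i^{-d}$ strictly below $\beta$, and this sequence does satisfy (P1).
\end{proof}

\begin{lem}\label{lem:density}
Under any ergodic measure on $\cS$, the expected number of free bits at the origin, summed over all levels, is $\alpha$.
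\end{lem}

\begin{proof}
Set $V_i$ and $n_i$ to zero outside $M_i$. Sending mass from children to parents shows that $\EE V_i(0)=1$ for all $i$, and that
\[
\EE\, n_{i+1}(0)=\EE\lfloor\alpha_{i+1}V_{i+1}(0)\rfloor-\EE\lfloor\alpha_iV_i(0)\rfloor .
\]
The expected number of free bits at levels up to $i$ is therefore $\EE\lfloor\alpha_iV_i(0)\rfloor$. This differs from $\alpha_i$ by at most the density of $M_i$, which tends to zero.
\end{proof}

\section{Step 3: Calculating entropy and coding radius}\label{sec:entropy}

Let $X$ and $\pi$ be given by theorem \ref{thm:sim} for the system $\cS$ just constructed. Define a measure $\nu^*$ on $\cS$ as follows. Choose $w$ according to $\mu_W$, take its unique sequence of nets and the unique sequence of claims with limit $\beta$, and choose the free bits independently and uniformly. This measure is a factor of an i.i.d.\ process, so it is ergodic. Let $\mu$ be its lift to $X$.

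\begin{prop}
$h(X)=h$, and $\mu$ is the only measure of maximal entropy of $X$.
\end{prop}

\begin{proof}
By theorem \ref{thm:sim}(1) and the ergodic decomposition, it is enough to consider ergodic measures $\nu$ on $\cS$. The claims are then almost surely constant. Let $\cG$ be the $\sigma$-algebra generated by everything except the values of the free bits. The weights and the numbers of free bits are functions of the nets. By lemmas \ref{lem:zero} and \ref{lem:W}, the factor $\cG$ has entropy at most $h_0$, with equality exactly when $w$ has law $\mu_W$.

Let $y|_F$ denote the free bits of all levels in a cube $F$. By lemma \ref{lem:density} their expected number is $\alpha|F|$. Hence
\[
H(y|_F\mid\cG)\leq\alpha|F|,
\]
with equality exactly when they are conditionally independent and uniform. It follows that
\[
h(\nu)\leq h_0+\alpha\leq h_0+\beta=h .
\]
Equality holds if and only if $w$ has law $\mu_W$, $\alpha=\beta$, and the free bits in every cube are conditionally independent and uniform. By lemmas \ref{lem:paths} and \ref{lem:claims}, these conditions say that $\nu=\nu^*$.
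\end{proof}

\begin{prop}
$\mu$ has a finitary coding with $\PP(R>r)\leq r^{1-d+o(1)}$.
\end{prop}

\begin{proof}
Split each $\xi(u)$ into two independent parts. The first parts code $w$ as in lemma \ref{lem:W}. The second part at $u$ supplies whatever free bits $u$ needs, at all levels. This gives a scaffold $s$ of law $\nu^*$, and we output its preimage $x$.

Fix $k$, and put $I=i_k$ and $n=I^2$. With $C$ as in theorem \ref{thm:sim}, define cubes $D_i=Q_{t_i}$ for $0\leq i\leq I$ by
\[
t_I=C\ell_k,\qquad t_i=t_{i+1}+(n+5)r_{i+1}.
\]
Since $\ell_k=16^I$, we have $t_0+n=O(n\ell_k)=\ell_k^{\,1+o(1)}$.

We try to compute $x(0)$ from $\xi$ on $Q_{t_0+n}$. First check that the coding of $w$ has radius at most $n$ at every site of $D_0$. If so, we know layer $0$ on $D_0$, and hence layer $1$ on $D_1$. Suppose next that we know layer $i$ on $D_i$, where $1\leq i<I$. Check that no descending path of length $n$ at level $i$ starts within $4r_{i+1}$ of $D_{i+1}$. Such a path would lie in $D_i$, so the check can be made. If it succeeds, we know $M_{i+1}$ within $4r_{i+1}$ of $D_{i+1}$. This determines the children of the points of $M_{i+1}\cap D_{i+1}$, and therefore all of layer $i+1$ on $D_{i+1}$.

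By lemmas \ref{lem:W} and \ref{lem:paths}, there is $\gamma>0$ such that some check fails with probability
\[
O\big(I\,|D_0|\,2^{-\gamma n}\big)=2^{O(I)-\gamma I^2},
\]
which is less than $\ell_k^{-d}$ for large $k$. If none fails, theorem \ref{thm:sim}(3) tells us whether $s\in E_k$, and gives $x(0)$ when $s\notin E_k$. By theorem \ref{thm:sim}(2),
\[
\PP(R>t_0+n)\leq\ell_k^{-d}+\nu^*(E_k)\leq\ell_k^{\,1-d+o(1)}.
\]
Since $\ell_{k+1}=\ell_k^{\,1+o(1)}$, the bound for all $r$ follows by monotonicity.
\end{proof}

Finally, a period of $x\in X$ is a period of every net $M_i$ of $\pi(x)$. For $i\geq2$ this net is nonempty and its points are more than $r_i$ apart, so the period is zero. Theorem \ref{thm:main} is proved.

\section{Concluding remarks}\label{sec:remarks}

The system $X$ mixes well only in the measure-theoretic sense. It contains points with $\alpha<\beta$, which lie outside the support of $\mu$, and since the claims are continuous invariant functions it is not transitive.

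\begin{problem}
Can the measure in theorem \ref{thm:main} be taken to have full support?
\end{problem}

Our two theorems determine the critical exponent, but they leave a window of subpolynomial factors around it.

\begin{problem}
Is the entropy computable whenever a measure of maximal entropy has a coding with $\PP(R>r)=O(r^{1-d})$?
\end{problem}

Beyond the threshold we have only a necessary condition. As with the question of \cite{HM} on strongly irreducible SFTs, an exact answer is lacking.

\begin{problem}
Which numbers are entropies of $\Z^d$ SFTs whose measure of maximal entropy has a coding with $\EE R^{d-1}<\infty$?
\end{problem}

It is not known whether strongly irreducible SFTs have periodic points when $d\geq3$; see \cite[Problem 7.5]{Hochman}. By \cite{GR}, or by lemma \ref{lem:frame}, a positive answer to the following would show that they do.

\begin{problem}
Does every nonempty strongly irreducible $\Z^d$ SFT support a finitary factor of an i.i.d.\ process with $\EE R^{d-1}<\infty$?
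\end{problem}

\end{document}
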